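\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Reed-Solomon Lists Can Be Super-exponential in $1/\eps$\\ in Arbitrarily Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Gopi and Makam~\cite{BGM} proved that generic Reed-Solomon codes have list size $O(1/\eps)$ at gap $\eps$ from capacity. For arbitrary evaluation points, lists are now known to be polynomial in the length $n$ when the characteristic is large~\cite{BCPZZ}, and they can grow with $n$ when the characteristic is at most comparable to $n$~\cite{AGG}. When the characteristic is zero or far larger than $n$, the best lower bound that we know of is $2^{\Omega(1/\eps)}$.

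We show that $2^{O(1/\eps)}$ is not the answer. At every rate, there are arbitrarily long Reed-Solomon codes, over $\C$ and over arbitrarily large prime fields, with lists of size $2^{\Omega(1/(\eps^2\log(1/\eps)))}$. The same bound holds for the number of exceptional points on a line in the proximity gap problem. We also show that, over these fields and at every rate, zero-error list recovery from input lists of size $\ell$ can have $\ell^{\Omega(\log \ell)}$ solutions. We do not prove matching upper bounds.
\end{abstract}

\section{Introduction}

A code of rate $R$ has relative distance at most about $1-R$, and Reed-Solomon codes meet this bound. A list decoder tries to correct almost that fraction of errors by returning several candidates. How many candidates are needed is the basic combinatorial question.

\begin{definition}
A code $C\subseteq \F^n$ is \emph{$(\rho,L)$-list decodable} if every $y\in\F^n$ is within Hamming distance $\rho n$ of at most $L$ codewords.
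\end{definition}

The radius $1-R$ is the \emph{list-decoding capacity}, and $\eps=1-R-\rho$ is the \emph{gap to capacity}. In a second version of the problem, the decoder is given several possible symbols at each coordinate.

\begin{definition}
A code $C\subseteq\F^n$ is \emph{zero-error $(\ell,L)$-list recoverable} if $|C\cap(E_1\times\dots\times E_n)|\le L$ for all sets $E_1,\dots,E_n\subseteq \F$ of size at most $\ell$.
\end{definition}

\subsection{List-decoding Reed-Solomon Codes}

For a set $S\subseteq\F$ of $n$ evaluation points, let
\[
\RS(S,k)=\{(f(\alpha))_{\alpha\in S} : f\in\F[X],\ \deg f<k\}.
\]
If $S$ is generic, the list size at gap $\eps$ is at most $(1-R-\eps)/\eps$~\cite{BGM}. If $S$ is arbitrary and the characteristic exceeds $k$, it is at most $n^{C(R,\eps)}$~\cite{BCPZZ,Jer,HKS}.

The known examples in which the list size grows with $n$ at a fixed gap all have characteristic $O_\eps(n)$. They say nothing about much larger characteristic, where one could still hope that every evaluation set is fairly good.

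\begin{question}\label{q:main}
Suppose that the characteristic is zero or much larger than $n$. How large can the list size of a Reed-Solomon code be at gap $\eps$ from capacity?
\end{question}

Unions of cosets of a multiplicative subgroup give lists of size $2^{\Omega(1/\eps)}$ (Remark~\ref{rem:cosets}), which makes $2^{O(1/\eps)}$ a natural guess. We show that this guess is false. Our results hold over the following fields.

\begin{definition}\label{def:large}
Let $N,b\ge1$. A field $\F$ is \emph{$(N,b)$-large} if $\F=\C$, or if $\F=\F_q$ has characteristic at least $N$, with $q\equiv1\pmod b$ and $q\ge (Nb)^{2N}$.
\end{definition}

In particular, $\F_p$ is $(N,b)$-large for every prime $p\equiv 1\pmod b$ with $p\ge (Nb)^{2N}$. There is no upper limit on $p$. Below, $H$ is the binary entropy function and $\log$ is to base $2$.

\begin{theorem}\label{thm:ld}
Fix $R\in(0,1)$. For sufficiently small $\eps>0$, put
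\[
N=\left\lfloor \frac{H(R)}{\eps^2\log(1/\eps)}\right\rfloor .
\]
For every $b\ge1$ and every $(N,b)$-large field $\F$, there are a set $S\subseteq\F$ of size $n=Nb$ and a word $y\in\F^S$ with the following property. The code $\RS(S,\lfloor Rn\rfloor)$ has at least $L$ codewords within distance $(1-R-\eps)n$ of $y$, where
\[
\log L\ \ge\ \left(\frac12-o(1)\right)\frac{H(R)^2}{\eps^2\log(1/\eps)} .
\]
The term $o(1)$ tends to $0$ as $\eps\to0$, and does not depend on $b$ or $\F$.
\end{theorem}

This falls short of answering Question~\ref{q:main}. It is a lower bound that does not grow with $n$, and it leaves open whether the list size is bounded independently of $n$ when the characteristic is a large polynomial in $n$. What it shows is that any such bound must be exponential in $\eps^{-2+o(1)}$, however large the characteristic is.

\subsubsection{Previous Work}

Table~\ref{tab:prev} summarizes the known bounds. Conjecture~1 of~\cite{CGH} predicted a list size independent of $n$ over prime fields. (As we recall it, the predicted size has the form $2^{O(1/\eps)}$; nothing below depends on this.) Alrabiah, Goyal and Guruswami~\cite{AGG} refuted the conjecture using codes of length $n=p$. Theorem~\ref{thm:ld} shows that assuming $p\gg n$ does not restore a bound of the form $2^{O(1/\eps)}$.

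\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & Evaluation points & Characteristic & List size\\ \hline
\cite{BGM} & generic & any & $\le (1-R-\eps)/\eps$\\ \hline
\cite{BCPZZ,Jer,HKS} & arbitrary & $p>k$ & $\le n^{C(R,\eps)}$\\ \hline
\cite{AGG,Zhu}, certain rates & whole field & fixed & $n^{\Omega(\log n)}$\\ \hline
\cite{AGG}, rate $\Theta(\sqrt\eps)$ & whole field & $p=n$ & $n^{\Omega(1/\sqrt\eps)}$\\ \hline
Unions of cosets, cf.~\cite{KKH} & subgroup & $0$ or $p\gg n$ & $2^{\Omega(1/\eps)}$\\ \hline
Theorem~\ref{thm:ld} & fibers of $X^b$ & $0$ or $p\gg n$ & $2^{\Omega(1/(\eps^2\log(1/\eps)))}$\\ \hline
\end{tabular}
\caption{List sizes at gap $\eps$. The last four rows are lower bounds.}
\label{tab:prev}
\end{table}

The ingredients of our proof are classical.
\begin{itemize}
\item Finding large lists by pigeonholing the leading coefficients of split polynomials goes back to Justesen and H{\o}holdt~\cite{JH}; see also~\cite{CW,BKR}.
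\item Pigeonholing power sums of integers is the standard way to produce solutions of the Prouhet--Tarry--Escott problem; see~\cite{BEK}. Gandikota, Ghazi and Grigorescu~\cite{GGG} connected that problem with Reed-Solomon decoding in order to prove NP-hardness. See also Wan and Zhang~\cite{WZ}.
\item Lengthening an example by substituting $X^b$ for the variable is the device behind the coset constructions, such as that of Krachun, Kazanin and Hab\"ock~\cite{KKH}.
\end{itemize}
Our contribution is to combine these ideas at a fixed gap, and the bounds that result.

\subsection{List Recovery}

For random Reed-Solomon codes over large fields, at fixed rate and gap, the number of solutions to a list recovery instance is polynomial in $\ell$~\cite{BCDZ}. Guruswami and Rudra~\cite{GR} used subfields to obtain superpolynomial output lists in small characteristic. We show that growth superpolynomial in $\ell$ needs no subfields.

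\begin{theorem}\label{thm:lr}
Let $R\in(0,1)$ and $\ell\ge2$. Put
\[
\eps=1-R,\qquad \lambda=\log(e^2/\eps),\qquad N=\left\lfloor\frac{R\log\ell}{4\eps^2\lambda}\right\rfloor,
\]
and assume that $N\ge 2/\min(R,\eps)$. Let $b\ge1$, and let $\F$ be an $(N,b)$-large field whose characteristic is zero or at least $\ell$. Then there are a set $S\subseteq\F$ of size $n=Nb$ and sets $E_\alpha\subseteq\F$ of size $\ell$, for $\alpha\in S$, such that
\[
\log\Big|\RS(S,\lfloor Rn\rfloor)\cap\prod_{\alpha\in S}E_\alpha\Big|\ \ge\ \frac{R^2\log^2\ell}{64\,\eps^2\lambda}.
\]
\end{theorem}

The hypothesis on $N$ holds for each fixed $R$ once $\ell$ is large, and then the output list has size $\ell^{\Omega_R(\log\ell)}$. It also holds for $\ell=2$ once $\eps$ is small, and then the output list has size $2^{\Omega(1/(\eps^2\log(1/\eps)))}$.

\subsection{Proof Overview}

\paragraph{Pigeonholing over the integers.}
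Take $N$ evaluation points and consider the monic polynomials whose roots form an $A$-subset of them. Any family of these that share their $t$ leading coefficients gives a list at gap about $t/N$. Over $\F_q$, fixing these coefficients costs a factor $q^{t-1}$, which is useless when $q$ is huge.

If the points are $0,1,\dots,N-1$, however, the coefficients are determined by small integers. Fixing them costs only about $\frac{t^2}{2}\log(N/t)$ bits, whatever the field. The subsets supply about $H(R)N$ bits. With $t=\eps N$, the difference is largest at $N\approx H(R)/(\eps^2\log(1/\eps))$.

\paragraph{Making the code long.}
So far the length is bounded in terms of $\eps$. Substituting a polynomial of degree $b$ multiplies lengths, degrees and agreements by $b$, provided that its fibers over $0,\dots,N-1$ split into distinct points. For $X^b-c$, this requires $N$ consecutive $b$-th powers. Weil's bound supplies them in every $(N,b)$-large finite field.

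\paragraph{List recovery.}
Here we pigeonhole vectors in $\{0,\dots,\ell-1\}^N$ and use their differences as the residues of a rational function. Each coordinate now supplies $\log\ell$ bits, so $N$ can be as large as a multiple of $\log\ell$.

\subsection{Further Applications and Connections}

\subsubsection{Proximity Gaps}

The proximity gap problem asks how many points of a line can be close to a code when the line also contains a far point. In large characteristic, Jeronimo~\cite{Jer} proved bounds for this problem that are polynomial in $n$. A known quotient argument (see, e.g.,~\cite{CS}) turns our lists into such lines.

\begin{corollary}\label{cor:pg}
In the setting of Theorem~\ref{thm:ld}, there are words $u,v\in\F^S$ such that $v$ is at distance at least $(1-R)n$ from $\RS(S,\lfloor Rn\rfloor)$, while $v+zu$ is within distance $(1-R-\eps)n$ of this code for at least $L-1$ values $z\in\F$.
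\end{corollary}

\subsubsection{Consecutive Evaluation Points}

The case $b=1$ concerns the most familiar evaluation set and needs no assumption on the field size.

\begin{corollary}\label{cor:interval}
Fix $R\in(0,1)$ and $\gamma\in(0,2)$. Let $\F$ be any field of characteristic zero or at least $n$. Then $\RS(\{0,\dots,n-1\},\lfloor Rn\rfloor)$ has a list of size at least $2^{(1-\gamma^2/4-o(1))H(R)n}$ at gap
\[
\eps=\gamma\sqrt{H(R)/(n\log n)} .
\]
Here $o(1)\to0$ as $n\to\infty$.
\end{corollary}

\subsection{Open Questions}

The main problem is the upper bound. The exponent $2$ is optimal for our construction (Remark~\ref{rem:limit}), but we have no argument that applies to other evaluation sets or received words.

\begin{question}
Does every Reed-Solomon code in characteristic zero have list size $2^{O(1/\eps^2)}$ at gap $\eps$? Does the same hold whenever the characteristic exceeds $n^{C(\eps)}$?
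\end{question}

\begin{question}
Is every Reed-Solomon code of fixed rate in characteristic zero zero-error $(\ell,\ell^{O(\log\ell)})$-list recoverable?
\end{question}

\subsection*{Notation}

Let $I_N=\{0,1,\dots,N-1\}$. We regard $I_N$ as a subset of any field of characteristic zero or at least $N$. For $1\le t\le N$, let
\[
\Phi(N,t)=\left(e^2N/t\right)^{t(t+1)/2}.
\]
A polynomial $f$ \emph{agrees} with $y\in\F^S$ at $\alpha\in S$ if $f(\alpha)=y(\alpha)$.

\subsection*{Organization}

Section~\ref{sec:moments} counts integer moments, and Section~\ref{sec:fibers} constructs the evaluation sets. Section~\ref{sec:ld} proves Theorem~\ref{thm:ld} and its two corollaries. Section~\ref{sec:lr} proves Theorem~\ref{thm:lr}.

\section{Integer Vectors with Equal Moments}\label{sec:moments}

We say that $v,v'\in\Z^{I_N}$ are \emph{$t$-equivalent} if
\[
\sum_{a\in I_N}v_a a^j=\sum_{a\in I_N}v'_a a^j\qquad\text{for all }0\le j<t,
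\]
where $0^0=1$.

\begin{lemma}\label{lem:classes}
Let $1\le t\le N$ and $\ell\ge2$. The vectors in $\{0,\dots,\ell-1\}^{I_N}$ fall into at most $\ell^t\,\Phi(N,t)$ classes under $t$-equivalence.
\end{lemma}

\begin{proof}
The polynomials $\binom{Y}{j}$ with $0\le j<t$ form a basis of the rational polynomials of degree less than $t$. So the class of $v$ is determined by the integers
\[
m_j(v)=\sum_{a\in I_N}v_a\binom aj,\qquad 0\le j<t .
\]
Since $\sum_{a\in I_N}\binom aj=\binom N{j+1}$, we have $0\le m_j(v)\le(\ell-1)\binom N{j+1}$. Thus $m_j(v)$ takes at most $\ell\binom N{j+1}$ values, and the number of classes is at most $\ell^t\prod_{i=1}^t\binom Ni$.

Now use $\binom Ni\le(eN/i)^i$ and $i\ln(t/i)\le t-i$. These give
\[
\sum_{i=1}^t\ln\binom Ni\ \le\ \sum_{i=1}^t\Big(i\ln\frac{eN}{t}+t-i\Big)\ \le\ \frac{t(t+1)}2\Big(\ln\frac{eN}t+1\Big)=\ln\Phi(N,t).\qedhere
\]
\end{proof}

There are two ways to turn $t$-equivalence into a degree bound. The first uses roots, and the second uses residues. For $T\subseteq I_N$, let $\Lambda_T(Y)=\prod_{a\in T}(Y-a)\in\Z[Y]$.

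\begin{lemma}\label{lem:roots}
Let $T,T'\subseteq I_N$ have size $A\ge t$, and suppose that their indicator vectors are $t$-equivalent. Then $\deg(\Lambda_T-\Lambda_{T'})\le A-t$.
\end{lemma}

\begin{proof}
The two sets have the same power sums of orders $1,\dots,t-1$. By Newton's identities over $\mathbb{Q}$, they have the same elementary symmetric functions of these orders. Hence the coefficients of $Y^A,\dots,Y^{A-t+1}$ in $\Lambda_T$ and $\Lambda_{T'}$ coincide.
\end{proof}

\begin{lemma}\label{lem:residues}
Let $t<N$, let $w\in\Z^{I_N}$ be $t$-equivalent to $0$, and put $G_w=\sum_{a\in I_N}w_a\Lambda_{I_N\setminus\{a\}}\in\Z[Y]$. Then $\deg G_w\le N-t-1$, and $G_w(a)=w_ad_a$ for all $a\in I_N$, where $d_a=\prod_{a'\in I_N\setminus\{a\}}(a-a')$.
\end{lemma}

\begin{proof}
The formula for $G_w(a)$ is immediate. For the degree, expand in powers of $1/Y$:
\[
\frac{G_w(Y)}{\Lambda_{I_N}(Y)}=\sum_{a\in I_N}\frac{w_a}{Y-a}=\sum_{j\ge0}\Big(\sum_{a\in I_N}w_aa^j\Big)Y^{-j-1}.
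\]
The terms with $j<t$ vanish, and $\Lambda_{I_N}$ has degree $N$.
\end{proof}

Both degree bounds hold in $\Z[Y]$, so they remain true over every field.

\section{Split Fibers over Consecutive Integers}\label{sec:fibers}

\begin{definition}
A field $\F$ \emph{admits an $(N,b)$-cover} if its characteristic is zero or at least $N$, and there is a polynomial $\varphi\in\F[X]$ of degree $b$ such that $\varphi-a$ has $b$ distinct roots in $\F$ for every $a\in I_N$.
\end{definition}

For $b=1$ we may take $\varphi=X$, so only the condition on the characteristic matters. For larger $b$ we use the following form of Weil's bound.

\begin{theorem}[Weil; {\cite[Theorem 5.41]{LN}}]\label{thm:weil}
Let $\chi$ be a multiplicative character of $\F_q$ of order $b>1$, with $\chi(0)=0$. Let $g\in\F_q[X]$ be a monic polynomial of positive degree that is not a $b$-th power and has $s$ distinct roots in its splitting field. Then $\big|\sum_{c\in\F_q}\chi(g(c))\big|\le(s-1)\sqrt q$.
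\end{theorem}

\begin{proposition}\label{prop:cover}
Every $(N,b)$-large field admits an $(N,b)$-cover.
\end{proposition}

\begin{proof}
We may assume $b\ge2$. The field contains $b$ distinct $b$-th roots of unity. So it is enough to find $c\in\F$ such that $c+a$ is a nonzero $b$-th power for every $a\in I_N$; then $\varphi=X^b-c$ works. Over $\C$ we take $c=1$.

Now let $\F=\F_q$. Let $\chi$ be a character of order $b$, and define
\[
W(c)=\prod_{a\in I_N}\Big(1+\sum_{j=1}^{b-1}\chi(c+a)^j\Big).
\]
A factor equals $b$ if $c+a$ is a nonzero $b$-th power, equals $1$ if $c+a=0$, and equals $0$ otherwise. Suppose that no suitable $c$ exists. Then $W$ vanishes outside $-I_N$ and is at most $b^{N-1}$ on $-I_N$. Hence
\[
\sum_{c\in\F_q}W(c)\le Nb^{N-1}.
\]

On the other hand, expand the product. One term is the constant $1$. Each of the other $b^N-1$ terms has the form $\chi(g(c))$, where $g=\prod_a(X+a)^{j_a}$ and the exponents $0\le j_a<b$ are not all zero. The elements of $I_N$ are distinct in $\F_q$, so $g$ is not a $b$-th power. Theorem~\ref{thm:weil} and the inequality $\sqrt q\ge(Nb)^N\ge Nb^N$ give
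\[
\sum_{c\in\F_q}W(c)\ \ge\ q-b^N(N-1)\sqrt q\ \ge\ b^N\sqrt q\ >\ Nb^{N-1}.
\]
This is a contradiction.
\end{proof}

\section{Applications to List Decoding: Proof of Theorem~\ref{thm:ld}}\label{sec:ld}

\subsection{A Finite Bound}

\begin{proposition}\label{prop:finite}
Let $1\le t\le A\le N$, and suppose that $\F$ admits an $(N,b)$-cover $\varphi$. Let $S=\varphi^{-1}(I_N)\subseteq\F$, so that $|S|=Nb$. Then there are a word $y\in\F^S$ and at least
\[
\binom NA\Big/\big(2^t\,\Phi(N,t)\big)
\]
distinct polynomials of degree at most $b(A-t)$, each agreeing with $y$ at exactly $bA$ points.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classes} with $\ell=2$, there is a family $\mathcal T$ of $A$-subsets of $I_N$, of at least the stated size, whose indicator vectors are all $t$-equivalent. Fix $T_0\in\mathcal T$ and define
\[
y(\alpha)=\Lambda_{T_0}(\varphi(\alpha)),\qquad f_T=(\Lambda_{T_0}-\Lambda_T)\circ\varphi\quad(T\in\mathcal T).
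\]
Lemma~\ref{lem:roots} gives $\deg f_T\le b(A-t)$.

For $\alpha\in S$ we have $y(\alpha)-f_T(\alpha)=\Lambda_T(\varphi(\alpha))$. So $f_T$ agrees with $y$ exactly on $\varphi^{-1}(T)$, which has $bA$ points. Different sets $T$ give different agreement sets, so the polynomials $f_T$ are distinct.
\end{proof}

\begin{remark}\label{rem:cosets}
For $t=1$, all $A$-subsets are equivalent, so any $N$ split fibers will do. For example, one can use the cosets of a subgroup of order $b$ inside a multiplicative group of order $Nb$. This gives $\binom NA$ codewords at gap about $1/N$, which is the bound $2^{\Omega(1/\eps)}$ mentioned in the introduction.
\end{remark}

\begin{remark}
The improvement is already visible at moderate lengths. Take $b=1$, $N=4096$, $A=2063$ and $t=16$. Then $\log\binom NA>4083$ and $\log(2^t\Phi(N,t))<1497$. So, over every prime field with $p>4096$, the rate-$\frac12$ code on $I_{4096}$ has more than $2^{2586}$ codewords that agree with a single word in $2063$ places. For a $256$-bit prime, the usual pigeonhole bound $\binom{4096}{2063}/p^{15}$ is less than $2^{272}$.
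\end{remark}

\subsection{Choosing the Parameters}

The next lemma covers both Theorem~\ref{thm:ld} and Corollary~\ref{cor:interval}.

\begin{lemma}\label{lem:asym}
Fix $R\in(0,1)$, and let $\eps$ and $N$ vary so that $\eps\to0$ and $\eps N\to\infty$. Suppose that $\F$ admits an $(N,b)$-cover $\varphi$. Put $S=\varphi^{-1}(I_N)$ and $n=Nb$. Then some ball of radius $(1-R-\eps)n$ contains at least $L$ codewords of $\RS(S,\lfloor Rn\rfloor)$, where
\[
\log L\ \ge\ (1-o(1))H(R)N-\Big(\frac12+o(1)\Big)\eps^2N^2\log(1/\eps),
\]
uniformly in $b$ and $\F$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:finite} with
\[
A=\lceil(R+\eps)N\rceil,\qquad t=A-\lfloor RN\rfloor+1 .
\]
Then $\eps N<t<\eps N+3$, and eventually $1\le t\le A\le N$.

The polynomials produced have degree at most $b\lfloor RN\rfloor-b<\lfloor Rn\rfloor$, so they give distinct codewords. Each agrees with $y$ at $bA\ge(R+\eps)n$ points, so it lies in the required ball.

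It remains to count them. Since $A/N\to R$,
\[
\log\binom NA\ \ge\ NH(A/N)-\log(N+1)=(1-o(1))H(R)N .
\]
Since $N/t\le1/\eps$ and $t=(1+o(1))\eps N\to\infty$,
\[
\log\big(2^t\Phi(N,t)\big)\ \le\ t+\frac{t(t+1)}2\log(e^2/\eps)=\Big(\frac12+o(1)\Big)\eps^2N^2\log(1/\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
By Proposition~\ref{prop:cover}, $\F$ admits an $(N,b)$-cover. The chosen $N$ satisfies $\eps N\to\infty$ and $\eps^2N\log(1/\eps)\le H(R)$. So Lemma~\ref{lem:asym} gives $\log L\ge(\frac12-o(1))H(R)N$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
Apply Lemma~\ref{lem:asym} with $b=1$, $\varphi=X$ and $N=n$. Here $\eps n\to\infty$ and $\log(1/\eps)=(\frac12+o(1))\log n$. So the subtracted term equals $(\gamma^2/4+o(1))H(R)n$.
\end{proof}

\begin{remark}\label{rem:limit}
This construction cannot give more than $2^{O(1/\eps^2)}$. Borwein, Erd\'elyi and K\'os~\cite{BEK} proved that a nonzero real polynomial of degree less than $N$, with coefficients in $\{-1,0,1\}$, vanishes at $1$ to order $O(\sqrt N)$. If $T\ne T'$ are $t$-equivalent, then $\sum_{a\in T}x^a-\sum_{a\in T'}x^a$ vanishes at $1$ to order at least $t$. So $t\ge\eps N$ forces $N=O(1/\eps^2)$, and $I_N$ has only $2^N$ subsets.
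\end{remark}

\subsection{Proximity Gaps}

\begin{proof}[Proof of Corollary~\ref{cor:pg}]
Let $k=\lfloor Rn\rfloor$. Let $y$ and $f_1,\dots,f_L$ be the word and the polynomials from the proof of Theorem~\ref{thm:ld}. Then $L\le2^N$, and $N\ge4$ because $\eps$ is small.

At most $n+k\binom L2\le n(1+4^N)$ elements of $\F$ lie in $S$ or are roots of some $f_i-f_j$ with $i\ne j$. This number is less than $n^{2N}\le|\F|$. So there is $\beta\in\F\setminus S$ for which the values $z_i=f_i(\beta)$ are distinct. For $\alpha\in S$, define
\[
u(\alpha)=\frac{y(\alpha)}{\alpha-\beta},\qquad v(\alpha)=\frac1{\alpha-\beta}.
\]

If $\deg g<k$, then $(X-\beta)g-1$ is a nonzero polynomial of degree at most $k$. So $v$ agrees with $g$ at no more than $k$ points, and its distance from the code is at least $n-k\ge(1-R)n$.

The polynomial $(f_i-z_i)/(X-\beta)$ has degree less than $k$, and it agrees with $u-z_iv$ wherever $f_i$ agrees with $y$. At most one $z_i$ is zero. For each of the others, dividing by $-z_i$ shows that $v-z_i^{-1}u$ is within distance $(1-R-\eps)n$ of the code.
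\end{proof}

\section{Applications to List Recovery: Proof of Theorem~\ref{thm:lr}}\label{sec:lr}

\begin{proposition}\label{prop:finite-lr}
Let $1\le t<N$ and $\ell\ge2$. Suppose that $\F$ admits an $(N,b)$-cover $\varphi$ and has characteristic zero or at least $\ell$. Let $S=\varphi^{-1}(I_N)$. Then there are sets $E_\alpha\subseteq\F$ of size $\ell$, for $\alpha\in S$, and at least $\ell^{N-t}/\Phi(N,t)$ distinct polynomials $f$ of degree less than $b(N-t)$, such that $f(\alpha)\in E_\alpha$ for all $\alpha\in S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classes}, some $t$-equivalence class $\mathcal V\subseteq\{0,\dots,\ell-1\}^{I_N}$ has at least $\ell^{N-t}/\Phi(N,t)$ elements. Fix $v^0\in\mathcal V$. In the notation of Lemma~\ref{lem:residues}, define
\[
f_v=G_{v-v^0}\circ\varphi\quad(v\in\mathcal V),\qquad
E_\alpha=\{(j-v^0_a)\,d_a:0\le j<\ell\},\quad\text{where }a=\varphi(\alpha).
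\]
That lemma gives $\deg f_v\le b(N-t-1)$ and $f_v(\alpha)=(v_a-v^0_a)d_a\in E_\alpha$.

By the assumptions on the characteristic, each $d_a$ is nonzero in $\F$, and $0,\dots,\ell-1$ are distinct in $\F$. Hence $|E_\alpha|=\ell$, and the values of $f_v$ on $S$ determine $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
By Proposition~\ref{prop:cover}, $\F$ admits an $(N,b)$-cover. Put $t=\lceil\eps N\rceil$. By hypothesis, $\eps N\ge2$ and $RN\ge2$. Therefore
\[
\frac{RN}2\le N-t\le RN,\qquad t\le\frac32\eps N,\qquad t+1\le2\eps N .
\]
In particular $1\le t<N$, so Proposition~\ref{prop:finite-lr} applies. Since $b(N-t)\le\lfloor Rn\rfloor$, the polynomials it produces give distinct codewords of $\RS(S,\lfloor Rn\rfloor)$.

Using $N/t\le1/\eps$ and $4\eps^2\lambda N\le R\log\ell$, we obtain
\[
\log\Phi(N,t)\ \le\ \frac{t(t+1)}2\,\lambda\ \le\ \frac32\eps^2N^2\lambda\ \le\ \frac38RN\log\ell .
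\]
So the logarithm of the number of these codewords is at least
\[
(N-t)\log\ell-\log\Phi(N,t)\ \ge\ \frac18RN\log\ell\ \ge\ \frac{R^2\log^2\ell}{64\,\eps^2\lambda},
\]
where the last step uses $\lfloor x\rfloor\ge x/2$ for $x\ge1$.
\end{proof}

\end{document}
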